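# Pole-skipping of gravitational waves in the backgrounds of rotating four-dimensional black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a pole-skipping point, regularity at the horizon no longer selects a unique gravitational wave. For static 4$d$ black holes, Grozdanov and Vrbica divided these points into algebraically special points and points common to the two parity channels. We extend this classification to rotating black holes with any cosmological constant. At each Matsubara level $n\geq-1$, the pole-skipping points are the zeros of one determinant of size $n+2$, and the Teukolsky–Starobinsky identities fix their channels. For the Kerr black hole, we then determine all common points attained by regular angular harmonics. There are none with $m\neq0$. With $m=0$, level $n\geq3$ contains exactly $(n-2)(n-3)/2$ pairs of a spin and a multipole, and we find the limiting distribution of these spins. It follows that the Kerr spins at which gravitational pole-skipping occurs form a countable dense subset of $0<a<M$.

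## 1 Introduction

The response of a black hole to a small disturbance is usually fixed by demanding that the disturbance be regular on the future horizon. Holographic studies of transport and chaos showed that this prescription fails at certain complex frequencies and wavevectors [1–3]. The failure is called *pole-skipping*, because a pole and a zero of the response function meet there. It can be studied entirely within classical gravity, as we do here.

The mechanism is local. Of the two independent radial solutions, only one is normally regular at the horizon. At an imaginary Matsubara frequency, the two horizon exponents differ by an integer, and the second solution is obstructed only by a logarithm. For special values of the separation constant the logarithm is absent, and both solutions are admissible [4, 5].

Grozdanov and Vrbica [6] classified these points for static 4$d$ vacuum black holes by using the Darboux transformation between the even and odd channels. At level $n\geq2$, each channel has two *algebraically special* points, and the channels share $n-2$ *common* points. The lowest levels required separate arguments. The common points were found numerically to have negative Laplacian eigenvalue, so that no spherical harmonic attains them. Later work treated charged static backgrounds [7] and algebraic relations among the points [8]. Rotation was left as an open problem in Ref. [6].

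Several results on rotating black holes are known. Blake and Davison established the leading, chaotic point in Kerr–AdS [9], and horizon determinants have been used to reconstruct rotating metrics [10]. Kubota and Motohashi explained the anomalous Kerr overtones near the algebraically special frequency by pole-skipping [11], and a numerical study of Kerr–Newman followed [12]. The work closest to our Kerr results is that of Cook and Zalutskiy [13], which builds on Ref. [14]. They numerically found axisymmetric polynomial modes at Matsubara frequencies and at discrete spins, both on and off the algebraically special branches. We know of no earlier classification of rotating metric perturbations at all levels, and of no exact count of these modes.

We obtain two results:

- We classify pole-skipping for rotating vacuum black holes with any $\Lambda$ and any horizon topology. All levels are treated together, and the static classification is a special case.
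- We determine the physical common points of Kerr completely. They have $m=0$ and are labelled by the integers $2\leq\ell<j<n$. Each label occurs at exactly one spin, and these spins are dense. Points that are unphysical without rotation therefore become physical with it.

Section 2 introduces the backgrounds and their perturbations. Section 3 describes the transformations that replace the Darboux map, and Section 4 derives the classification. Section 5 treats static black holes and Kerr. Section 6 lists what remains open. All derivations are analytic.

## 2 Rotating 4$d$ black holes and their perturbations

### 2.1 The background

We consider the following solutions of the vacuum Einstein equations with cosmological constant $\Lambda$ [15]:
$$
ds^2=-\frac{\Delta}{\Sigma}\left[dt-a(1-x^2)d\phi\right]^2+\frac{Y}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2+\Sigma\left(\frac{dr^2}{\Delta}+\frac{dx^2}{Y}\right),\tag{2.1}
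$$
where $\Sigma=r^2+a^2x^2$ and
$$
\Delta=a^2b+Kr^2-2Mr-\tfrac{\Lambda}{3}r^4,\qquad Y=b-Kx^2-\tfrac{\Lambda}{3}a^2x^4 .\tag{2.2}
$$
Kerr–(A)dS has $b=1$, $K=1-\Lambda a^2/3$ and $x=\cos\theta$. Other values give its planar and hyperbolic analogues. At $a=0$, we recover the geometries of Ref. [6], with horizon curvature $K$ and emblackening factor $f=\Delta/r^2$.

We assume that $M\neq0$ and that the horizon $r_0>0$ is a simple zero of $\Delta$. Its angular velocity and surface gravity are
$$
\Omega=\frac{a}{r_0^2+a^2},\qquad \kappa=2\pi T=\frac{\Delta'(r_0)}{2(r_0^2+a^2)} .
$$

### 2.2 Perturbation equations

Take a complex metric perturbation proportional to $e^{-i\omega t+im\phi}$, and define
$$
k(r)=\omega(r^2+a^2)-am,\qquad \hat k(x)=a\omega(1-x^2)-m .
$$
We trade $\omega$ for the *level* $n$, which is complex for now:
$$
\omega=m\Omega-in\kappa\quad\Longleftrightarrow\quad 2ik(r_0)=n\Delta'(r_0).\tag{2.3}
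$$

The perturbation has gauge-invariant Weyl scalars $\psi_0$ and $\psi_4$. Exchanging the two complex tetrad vectors gives their counterparts $\tilde\psi_0$ and $\tilde\psi_4$. We identify perturbations for which all four scalars agree; in Kerr, these differ only by gauge transformations and changes of background parameters [16].

In the Kinnersley tetrad, with $\zeta=r-iax$, a separated mode in a definite channel has
$$
\begin{aligned}
\Delta^2\psi_0&=u(r)S_+(x)E,&\qquad 4\zeta^4\Delta^{-2}\psi_4&=v(r)S_-(x)E,\\
\Delta^2\tilde\psi_0&=u(r)S_-(x)E,& 4\bar\zeta^4\Delta^{-2}\tilde\psi_4&=v(r)S_+(x)E .
\end{aligned}\tag{2.4}
$$
Here, $E=\exp(-i\omega t+im\phi-i\int k\,dr/\Delta)$ is the plane wave in ingoing Eddington–Finkelstein coordinates. The radial Teukolsky equations [17, 18] are $\mathcal T_+u=\lambda u$ and $\mathcal T_-v=\lambda v$, where
$$
\begin{aligned}
\mathcal T_+&=\Delta\partial_r^2-(\Delta'+2ik)\partial_r+\tfrac12\Delta''+3ik',\\
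\mathcal T_-&=\Delta\partial_r^2+(3\Delta'-2ik)\partial_r+\tfrac52\Delta''-5ik'.
\end{aligned}\tag{2.5}
$$
The angular equations are
$$
-(YS_\pm')'+\left[\frac{(\hat k\pm Y')^2}{Y}\mp4\hat k'-\frac32Y''\right]S_\pm=\lambda S_\pm .\tag{2.6}
$$
At $a=0$, we have $\lambda=\mu-K$, where $\mu$ is the eigenvalue of minus the Laplacian. As is usual in pole-skipping, we first allow complex $m$ and $\lambda$ and work locally in $x$. Regularity on the sphere is imposed in Section 5.2.

## 3 Teukolsky–Starobinsky transformations

### 3.1 The formalism

We import two standard results. For Kerr, see Refs. [19, 20], and for $\Lambda\neq0$, Refs. [18, 21]. Both results are local identities, analytic in the parameters. They hold for the whole family (2.1), since an open subset of it is Kerr–(A)dS in rescaled coordinates.

**The identities.** The non-zero angular functions obey
$$
Y\left(\partial_x\pm\hat k/Y\right)^4(YS_\pm)=D\,S_\mp .\tag{3.1}
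$$
With $k_0=a^2\omega-am$, the constant $D$ satisfies
$$
D^2=\left(\lambda^2-K^2-12\omega k_0+4\Lambda a^2b\right)^2-16\left[k_0(\lambda-K)-6a^2b\,\omega\right]\left[\omega(\lambda-K)+2\Lambda k_0\right].\tag{3.2}
$$
The radial functions obey
$$
\partial_r^4u=(D-12iM\omega)\,v,\qquad \mathcal Uv=(D+12iM\omega)\,u,\qquad \mathcal U\equiv\Delta^2\left(\partial_r-\frac{2ik}{\Delta}\right)^4\Delta^2 .\tag{3.3}
$$
The two *channels* are related by $(S_-,D)\to(-S_-,-D)$. At $a=0$, the even channel has $D=\mu(\mu-2K)$ and the odd channel has $D=-\mu(\mu-2K)$. With rotation, the channels are the two sheets of the curve (3.2).

**Metric reconstruction.** Let $\mathcal T_+u_0=\lambda u_0$ and $\mathcal T_-v_0=\lambda v_0$. Each of these functions, used as a Hertz potential, generates a solution of the linearised Einstein equations. The two solutions have, respectively,
$$
(u,v)=\big((D-12iM\omega)u_0,\ \partial_r^4u_0\big),\qquad (u,v)=\big(\mathcal Uv_0,\ (D+12iM\omega)v_0\big).\tag{3.4}
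$$
The metric is obtained from the potential by a second-order operator that is covariant under tetrad boosts. Its coefficients are analytic in any analytic principal tetrad.

From now on, we assume that $(D,\omega)\neq(0,0)$, so that at least one of the constants $D\mp12iM\omega$ is non-zero. Eqs. (3.3) and (3.4) then give a complete description of the modes in a channel:

- **(A)** If $D\neq12iM\omega$, then $u$ is an arbitrary solution of $\mathcal T_+u=\lambda u$, and $v=\partial_r^4u/(D-12iM\omega)$.
- **(B)** If $D=12iM\omega$, then $v$ is an arbitrary solution of $\mathcal T_-v=\lambda v$, and $u=\mathcal Uv/(24iM\omega)$.

In both cases, the space of modes is two-dimensional.

### 3.2 Algebraically special solutions

Since $\Delta$ is quartic and $k$ is quadratic, the Leibniz rule gives
$$
\partial_r^4\,\mathcal T_+=\mathcal T_-\,\partial_r^4 .\tag{3.5}
$$
Hence $\mathcal T_+$ preserves the cubic polynomials. In the basis $1,r,r^2,r^3$, it acts as
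$$
\begin{pmatrix}
K&2(M-ik_0)&2a^2b&0\\
6i\omega&-K&-4ik_0&6a^2b\\
-2\Lambda&4i\omega&-K&-6(M+ik_0)\\
0&-2\Lambda/3&2i\omega&K
\end{pmatrix}.
$$
Taking the Schur complement with respect to the first and last indices gives the characteristic polynomial
$$
\mathcal C(\lambda)=D^2+144M^2\omega^2 .\tag{3.6}
$$
This is the Teukolsky–Starobinsky constant, whose determinant form is known [22]. Its zeros are the *algebraically special points*. For a cubic eigenfunction $u$ in the channel $D=-12iM\omega$, we have $v=0$, and so $\psi_4=\tilde\psi_4=0$.

## 4 Pole-skipping in rotating 4$d$ black hole backgrounds

### 4.1 Definition and elementary properties

We call a mode *ingoing* if it has a metric representative that is analytic across the horizon in ingoing coordinates. A point $(\omega,m,\lambda)$ is a *pole-skipping point* of a channel if all modes in that channel are ingoing. This definition refers to the metric, so no singularity of a master variable can affect it. Outgoing conditions at a cosmological horizon follow by reversing $t$ and $\phi$.

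A mode is ingoing if and only if $u$ and $v$ are analytic at $r_0$. To see this, boost the Kinnersley tetrad by $\Delta$, which makes it analytic across the horizon. Up to powers of $\zeta$ and $\bar\zeta$, the left-hand sides of (2.4) are the Weyl scalars in this tetrad. An analytic metric perturbation therefore has analytic $u$ and $v$. Conversely, Eq. (3.4) reconstructs the mode from a multiple of $u$ in case (A), and from a multiple of $v$ in case (B). An analytic potential gives an analytic metric.

Both $\partial_r^4$ and $\mathcal U$ preserve analyticity at $r_0$. For $\mathcal U$, this is because $(\partial_r-2ik/\Delta)^4\Delta^2v$ has at most a double pole. We conclude that pole-skipping occurs exactly when all solutions of $\mathcal T_+u=\lambda u$ are analytic in case (A), and exactly when all solutions of $\mathcal T_-v=\lambda v$ are analytic in case (B).

### 4.2 The horizon determinant

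Set $z=r-r_0$ and $\Delta=\sum_{j=1}^4\Delta_jz^j$. Eqs. (2.3) and (2.5) give
$$
\begin{aligned}
\mathcal T_+z^j={}&\Delta_1\,j(j-n-2)\,z^{j-1}+\left[\Delta_2(j^2-3j+1)-2i\omega r_0(2j-3)\right]z^j\\
&+(j-3)\left[\Delta_3(j-1)-2i\omega\right]z^{j+1}+\Delta_4(j-2)(j-3)\,z^{j+2}.
\end{aligned}\tag{4.1}
$$
The horizon exponents of $\mathcal T_+$ are $0$ and $n+2$. Similarly, those of $\mathcal T_-$ are $0$ and $n-2$.

Suppose that the exponents are $0$ and $N$. Unless $N$ is a positive integer, some solution has a pole, a branch point or a logarithm. If $N$ is a positive integer, the solution that starts at $z^N$ is analytic. The first $N$ equations of the series expansion then involve only the first $N$ Taylor coefficients, and all later equations can be solved recursively. A second analytic solution therefore exists exactly when this $N\times N$ system is singular. This is the determinant method of Ref. [5].

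For integer $n\geq-1$, define the monic polynomials
$$
\begin{aligned}
P_n(\lambda)&=\det(\lambda-\mathcal T_+)\quad\text{on power series modulo } z^{n+2},\\
Q_n(\lambda)&=\det(\lambda-\mathcal T_-)\quad\text{on power series modulo } z^{n-2},
\end{aligned}\tag{4.2}
$$
with $Q_n=1$ for $n\leq2$. Pole-skipping is equivalent to $P_n=0$ in case (A), and to $Q_n=0$ in case (B).

For $n\geq2$, the cubics form an invariant subspace of the first space in (4.2). By (3.5), the map $\partial_r^4$ identifies the quotient with the second space. Thus,
$$
P_n=\mathcal C\,Q_n,\qquad n\geq2 .\tag{4.3}
$$
For $-1\leq n\leq1$, Eq. (4.1) shows that $z^{n+2},\dots,z^3$ span an invariant subspace of the cubics, and the quotient is the first space in (4.2). Thus,
$$
P_n\ \text{ divides }\ \mathcal C,\qquad -1\leq n\leq1.\tag{4.4}
$$

### 4.3 Algebraically special and common pole-skipping points

If $Q_n(\lambda)=0$, then also $P_n(\lambda)=0$. The condition for pole-skipping then holds in both cases (A) and (B), and hence in both channels.

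If $P_n(\lambda)=0$ but $Q_n(\lambda)\neq0$, then $\mathcal C(\lambda)=0$ by (4.3) or (4.4). Hence $D=\pm12iM\omega$, with $\omega\neq0$. The channel with $D=-12iM\omega$ is in case (A) and skips a pole. The other channel is in case (B) and does not. We have shown the following.

**Result 1.** *Let $M\neq0$ and $(D,\omega)\neq(0,0)$. Pole-skipping occurs in at least one channel if and only if $\omega=m\Omega-2\pi iTn$ for an integer $n\geq-1$, and $P_n(\lambda)=0$. The zeros of $Q_n$ are common to both channels. Every other zero of $P_n$ is algebraically special and belongs only to the channel $D=-12iM\omega$.*

Counted with multiplicity, the points are:

| $n$ | algebraically special | common |
|---|---|---|
| $-1$ | $\lambda=\Delta_2+6i\omega r_0$ | none |
| $0$ | $(\lambda-\Delta_2-6i\omega r_0)(\lambda+\Delta_2-2i\omega r_0)=-3\Delta_1(\Delta_3+2i\omega)$ | none |
| $1$ | the three zeros of $P_1$ | none |
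| $\geq2$ | the four zeros of $\mathcal C$ | the $n-2$ zeros of $Q_n$ |

The first row is the chaotic point, whose existence in Kerr–AdS was shown in Ref. [9].

## 5 Special cases of pole-skipping

### 5.1 Static black holes

Set $a=0$ and $M>0$, and let $\tau=2Mf'(r_0)>0$. The polynomial $P_n$ does not depend on the basis, so we may use $r^3\hat z^j$, where $\hat z=1/r-1/r_0$. We find
$$
r^{-3}\mathcal T_+(r^3\hat z^j)=-f'(r_0)\,j(j-n-2)\hat z^{j-1}+\eta\,(j^2-3j+1)\hat z^j-2M(j-1)(j-3)\hat z^{j+1},
$$
where $\eta=K-6M/r_0=-\sqrt{K^2+3\tau}$. With $\lambda=\mu-K$, this gives
$$
P_{-1}=\lambda-\eta,\qquad P_0=\lambda^2-K^2,\qquad P_1=(\lambda^2-K^2+3\tau)(\lambda+\eta),
$$
$$
\mathcal C=(\lambda^2-K^2+3n\tau)(\lambda^2-K^2-3n\tau).
$$
Since $12iM\omega=3n\tau$, Result 1 reproduces all entries of the table in Ref. [6] with $n\neq0$, including their channels. The zeros $\mu=0$ and $\mu=2K$ of $P_0$ also agree with that table, although they lie at the excluded point $D=\omega=0$.

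A tridiagonal determinant depends on its off-diagonal entries only through the products of opposite pairs. Therefore, $P_n$ depends on the background only through $\tau$ and $K^2$. This proves the correspondence $\mu\to\mu-2$ between $K=1$ and $K=-1$, which was stated without proof in Ref. [6].

### 5.2 The Kerr black hole

We now set $\Lambda=0$, $b=K=1$ and $0<a<M$, and define
$$
\delta=\sqrt{1-a^2/M^2},\qquad \mu=\lambda+1,\qquad w=i\omega=n\kappa+im\Omega .
$$
At the event horizon, $r_0=M(1+\delta)$, $\kappa=\delta/(2r_0)$ and $a\Omega=(1-\delta)/2$. We call a point *physical* if $m$ is an integer and $S_\pm$ are regular spin-weighted spheroidal harmonics.

By (4.1), the common values of $\mu$ are the eigenvalues of a tridiagonal matrix $J$. Labelling $z^{j+2}$ by $j=2,\dots,n-1$, we have
$$
J_{jj}=j(j+1)-2wr_0(2j+1),\qquad J_{j,j+1}J_{j+1,j}=4M\delta w\,(j-1)(j+3)(n-1-j).\tag{5.1}
$$

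These points are related to the polynomial modes of Ref. [13]. Reversing the sign of $k$ in $\mathcal T_+$ gives the spin $-2$ operator with the outgoing phase removed. That operator preserves the span of $z^3,z^2,\dots,z^{2-n}$, on which it has the same diagonal entries and off-diagonal products as (4.1). Thus $P_n=0$ is also the condition for a confluent Heun polynomial mode, and for $\Lambda=0$, Eq. (4.3) corresponds to the block structure used in Ref. [13].

With $c=a\omega$, the angular equation is
$$
-\big((1-x^2)S_+'\big)'+\left[\frac{m^2+4mx+4}{1-x^2}+c^2(1-x^2)+4cx-2mc\right]S_+=\mu S_+ .\tag{5.2}
$$
For $|m|\leq1$, we need a second form of this equation. Set $\xi=(1+x)/2$ and $q=\xi(1-\xi)$. We claim that (5.2) has the same eigenvalues as
$$
-\partial_\xi(q\,\partial_\xi S)+\left[\frac4\xi+4c^2q-4mc\,\xi\right]S=\mu S,\tag{5.3}
$$
with $S$ analytic at both ends of $[0,1]$. This is an instance of the hidden spectral symmetry of Refs. [23], and it can be checked directly. Following Leaver [24], write
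$$
S_+=e^{2c\xi}\xi^{1-m/2}(1-\xi)^{1+m/2}\sum_jg_j\xi^j,\qquad S=e^{2c\xi}\xi^2\sum_j\tilde g_j\xi^j .
$$
With $B_j=(j+2)(j+3)-2c(2j+5)-\mu$, the coefficients obey
$$
\begin{aligned}
(j+1)(j+3-m)\,g_{j+1}&=B_jg_j+4c(j+4)\,g_{j-1},\\
(j+1)(j+5)\,\tilde g_{j+1}&=B_j\tilde g_j+4c(j+2-m)\,\tilde g_{j-1}.
\end{aligned}
$$
The substitution $g_j=\tilde g_j\,(j+4)!/(j+2-m)!$ maps one recurrence to the other and preserves the radius of convergence. In both problems, regularity at $\xi=1$ means that this radius is infinite. The claim follows.

### 5.3 Non-axisymmetric modes

Let $m\neq0$ and $n\geq3$. We show that the radial and angular eigenvalues lie on opposite sides of the real axis.

Choose the off-diagonal entries of $J$ to be $\sqrt w\,C_{j,j+1}$, with $\operatorname{Re}\sqrt w>0$ and $C$ real and symmetric. By (5.1), $0<C_{j,j+1}<(j+1)\sqrt{4M\delta n}$. Expectation values in a normalised eigenvector therefore obey
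$$
|\langle C\rangle|\leq\sqrt{4M\delta n}\,\langle2j+1\rangle,\qquad
\operatorname{Im}\mu=\operatorname{Im}\sqrt w\,\Big[\langle C\rangle-4r_0\operatorname{Re}\sqrt w\,\langle2j+1\rangle\Big].
$$
Now $4r_0\operatorname{Re}\sqrt w\geq4r_0\sqrt{n\kappa}=\sqrt{8r_0\delta n}>\sqrt{4M\delta n}$, so the bracket is negative. Since $\operatorname{Im}\sqrt w$ has the sign of $m$, every common point has $m\operatorname{Im}\mu<0$.

On the angular side, $c=m(1-\delta)/2-i\nu$, with $\nu=an\kappa>0$. Multiply the equation by the conjugate of a normalised eigenfunction and integrate. For $|m|\geq2$, Eq. (5.2) gives
$$
\operatorname{Im}\mu=2\nu m\left\langle1-\tfrac12(1-\delta)(1-x^2)-\frac{2x}{m}\right\rangle ,
$$
where the averaged function is at least $(1-|x|)^2/2$. For $|m|=1$, Eq. (5.3) gives
$$
\operatorname{Im}\mu=4\nu m\,\big\langle\xi\,[1-(1-\delta)(1-\xi)]\big\rangle .
$$
In both cases, $m\operatorname{Im}\mu>0$. Hence, **no common point with $m\neq0$ is physical.**

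### 5.4 Axisymmetric modes

Let $m=0$ and $n\geq3$, and set $\beta=2Mw=n\delta/(1+\delta)$. Eq. (5.3) is now the eigenvalue problem of the self-adjoint operator
$$
H_{\rm a}=-\partial_\xi\,q\,\partial_\xi+\frac4\xi-\beta^2(1-\delta^2)\,q .
$$
Its eigenvalues $\mu_2<\mu_3<\cdots$ are simple and analytic in $\delta$. When $\beta^2(1-\delta^2)=0$, they equal $\ell(\ell+1)$.

The products in (5.1) are positive, so $J$ has real, simple eigenvalues $\hat\mu_2<\dots<\hat\mu_{n-1}$, which are also analytic in $\delta$. Physical common points are the zeros of
$$
F_{\ell j}(\delta)=\mu_\ell(\delta)-\hat\mu_j(\delta),\qquad 0<\delta<1.
$$
We count these zeros by finding the sign of $F_{\ell j}$ at both ends of the interval and the sign of its slope at any zero.

**An auxiliary radial problem.** On $0<y<\infty$, define $p=y(1+y)$ and
$$
H_{\rm r}=-\partial_y\,p\,\partial_y+\frac4y+\beta^2U,\qquad U=\frac{y^3}{1+y}-(1-\delta^2)\,p .
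$$
This operator is of the type produced by Whiting's transformation [25]. With $g=y^2(1+y)^{-\beta}e^{-\beta\delta y}$, direct differentiation gives
$$
-g^{-1}H_{\rm r}\,g=p\,\partial_y^2+\left[5+(6-2n\delta)y-2\beta\delta y^2\right]\partial_y+6-5n\delta+2\beta\delta(n-3)y .
$$
The right-hand side maps $y^{j-2}$ to
$$
(j-2)(j+2)\,y^{j-3}+\left[j(j+1)-n\delta(2j+1)\right]y^{j-2}+2\beta\delta(n-1-j)\,y^{j-1}.
$$
It therefore preserves polynomials of degree at most $n-3$, on which it has the diagonal entries and products (5.1). Hence, for each $j$, there is a real function $\psi=g\times(\text{polynomial of degree}\leq n-3)$ such that
$$
H_{\rm r}\psi=-\hat\mu_j\psi .\tag{5.4}
$$

**The two ends.** At $\delta=1$, we have $U\geq0$. Thus $\hat\mu_j<0$ and $F_{\ell j}(1)>0$. In particular, Schwarzschild has no physical common points. As $\delta\to0$, the products in (5.1) and the potential term $\beta^2(1-\delta^2)q$ are $O(\delta^2)$, so
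$$
F_{\ell j}=\ell(\ell+1)-j(j+1)+n\delta(2j+1)+O(\delta^2).\tag{5.5}
$$
For small $\delta>0$, this is negative if $\ell<j$ and positive if $\ell\geq j$.

**A virial identity.** Suppose that $F_{\ell j}(\delta)=0$. Let $\Psi=\psi(y)S(\xi)$ be the product of the two real, normalised eigenfunctions, so that $(H_{\rm r}+H_{\rm a})\Psi=0$. The coordinates
$$
X=(1+y)(1-\xi),\qquad Z=y\xi
$$
map the half-strip onto the quadrant $X,Z>0$. They satisfy
$$
dX\,dZ=(y+\xi)\,dy\,d\xi,\qquad p+q=(y+\xi)(X+Z),\qquad pq=XZ,
$$
$$
p\Psi_y^2+q\Psi_\xi^2=(y+\xi)\left(X\Psi_X^2+Z\Psi_Z^2\right).
$$
The equation for $\Psi$ therefore becomes
$$
\left(-\partial_XX\partial_X-\partial_ZZ\partial_Z+\frac4Z+\beta^2W\right)\Psi=0,\qquad W=\frac{y^3}{(1+y)(y+\xi)}-(1-\delta^2)(X+Z).\tag{5.6}
$$
The first three terms are homogeneous of degree $-1$ under the dilation
$$
\mathcal D=X\partial_X+Z\partial_Z=\frac{p\,\partial_y-q\,\partial_\xi}{y+\xi}.
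$$
When we multiply (5.6) by $(2\mathcal D+1)\Psi$ and integrate over the quadrant, those terms drop out. What remains is
$$
\big\langle(y+\xi)(W+\mathcal DW)\big\rangle=0,\tag{5.7}
$$
where the average is taken with $\Psi^2\,dy\,d\xi$.

There are no boundary terms. On $X=0$, they carry a factor of $X$. On $Z=0$, we have $\Psi=O(Z^2)$, and at infinity $\Psi$ decays exponentially. The change of coordinates is singular only at $y=\xi=0$. There, $\Psi$ is $Z^2$ times an analytic function of $y$ and $\xi$. Since $Z\leq(y+\xi)^2/4$ and the gradients of $y$ and $\xi$ are $O(1/(y+\xi))$, the gradient of $\Psi$ is bounded, and a small arc around this point contributes nothing in the limit.

**The slope at a zero.** We have $\delta\,\partial_\delta\beta=\beta/(1+\delta)$. The Hellmann–Feynman formula, followed by (5.7), gives
$$
\delta F_{\ell j}'=\frac{2\beta^2}{1+\delta}\Big\langle(y+\xi)W+\delta^2(1+\delta)(p+q)\Big\rangle=\frac{2\beta^2}{1+\delta}\,\langle\Gamma\rangle ,\tag{5.8}
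$$
where $\Gamma=\delta^2(1+\delta)(p+q)-(y+\xi)\mathcal DW$. Differentiating $W$ yields
$$
(y+\xi)\,\mathcal DW=2y^2-\frac{y^3}{1+y}-\frac{2y^2\xi^2}{(y+\xi)^2}-(1-\delta^2)(p+q),
$$
and therefore
$$
\Gamma=\frac{y}{1+y}+\delta^3p+(1+\delta^3)\,q+\frac{2y^2\xi^2}{(y+\xi)^2}>0 .\tag{5.9}
$$
Thus $F_{\ell j}$ has positive slope at each of its zeros, so it has at most one. The signs at the two ends show that it has **exactly one zero if $\ell<j$, and none if $\ell\geq j$.**

Denote the corresponding spin by $a_{n\ell j}$. Since $F_{\ell j}$ increases with $\ell$ and decreases with $j$, so does $a_{n\ell j}$.

The first example is $(n,\ell,j)=(4,2,3)$, for which
$$
\hat\mu_3=9-24\delta+\sqrt{(3-4\delta)^2+\frac{40\delta^2}{1+\delta}},\qquad
6-\frac{\beta^2(1-\delta^2)}{4}\leq\mu_2\leq6-\frac{5\beta^2(1-\delta^2)}{42}.
$$
The bounds follow from $q\leq1/4$ and from the trial function $\xi^2$. They give $F_{23}(0.23)<0<F_{23}(0.24)$, so $0.970<a_{423}/M<0.974$.

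### 5.5 The distribution of the spins

Fix $0<\delta<1$, and let $N_n(\delta)$ be the number of pairs $(\ell,j)$ with $a_{n\ell j}<M\sqrt{1-\delta^2}$. These are the pairs with $F_{\ell j}(\delta)<0$.

The $n-2$ eigenfunctions in (5.4) each have at most $n-3$ zeros. By Sturm's theorem, they are the lowest $n-2$ eigenfunctions of $H_{\rm r}$. The largest of their eigenvalues is $-\hat\mu_2$, and its sum with every $\mu_\ell$ is positive. Hence, $N_n$ counts all pairs of eigenvalues of $H_{\rm r}$ and $H_{\rm a}$ with a negative sum.

As $n\to\infty$, also $\beta\to\infty$. By the one-dimensional Weyl law, the numbers of eigenvalues of the two operators below $\beta^2e$ are
$$
\frac\beta\pi\int_0^\infty\sqrt{\frac{[e-U]_+}{p}}\,dy+o(\beta),\qquad
\frac\beta\pi\int_0^1\sqrt{\frac{[e+(1-\delta^2)q]_+}{q}}\,d\xi+o(\beta),
$$
where $[\,\cdot\,]_+$ is the positive part. This follows from Dirichlet–Neumann bracketing [26]. The singular endpoints are harmless: by comparison with Bessel's equation, an end interval of length $\epsilon$ contributes only $O(\beta\sqrt\epsilon)+O(1)$ eigenvalues.

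Both rescaled spectra are bounded below, and their limiting measures have no atoms. The number of pairs is therefore given asymptotically by the product phase-space volume. Integrating over the two momenta, we obtain
$$
\lim_{n\to\infty}\frac{N_n(\delta)}{n^2}=\mathcal N(\delta)\equiv\frac{\delta^2}{4\pi(1+\delta)^2}\int_0^\infty\!dy\int_0^1\!d\xi\;\frac{\left[(1-\delta^2)(p+q)-\dfrac{y^3}{1+y}\right]_+}{\sqrt{pq}} .\tag{5.10}
$$

To see how $\mathcal N$ depends on $\delta$, set $\sigma=\delta/(1+\delta)$ and $W_\delta(X,Z)=W(X/\sigma^2,Z/\sigma^2)$. Then
$$
\mathcal N=\frac1{4\pi}\iint\frac{[-W_\delta]_+}{\sqrt{XZ}}\,dX\,dZ,\qquad \delta\,\partial_\delta W_\delta=\frac{2\Gamma}{(1+\delta)(y+\xi)}>0 ,
$$
where $y$, $\xi$ and $\Gamma$ are evaluated at $(X/\sigma^2,Z/\sigma^2)$. For $\delta<1$, the function $W$ is negative near $y=0$, so $\mathcal N$ is strictly decreasing. Clearly, $\mathcal N(1)=0$. As $\delta\to0$, $W_\delta$ decreases to $X+Z-2$, and monotone convergence gives $\mathcal N\to1/2$, in agreement with the exact count.

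Every interval of spins therefore contains a positive fraction of the level-$n$ points for all large $n$.

### 5.6 Algebraically special points and summary

Fix integers $n$ and $m$. The angular eigenvalues are the zeros of a Wronskian that is entire in $\mu$ and $c$. The product of its values at the four zeros of $\mathcal C$ is analytic in $\delta\in[0,1)$.

At $\delta=0$, the frequency $\omega=m/(2M)$ is real. The two operators in (3.1) are then adjoint, so $D^2\geq0$ for regular harmonics. Thus $\mathcal C>0$ if $m\neq0$. If $m=0$, then $\mathcal C=\mu^2(\mu-2)^2>0$ as well. The product is therefore non-zero at $\delta=0$, and its zeros are isolated. Physical algebraically special pole-skipping thus occurs for at most countably many spins.

Such points do exist. Let $m=0$ and $n>n_\ell\equiv(\ell-1)\ell(\ell+1)(\ell+2)/3$. Along the branch $\mu_\ell(\delta)$, the real function $\mathcal C$ goes from $9n_\ell^2>0$ at $\delta=0$ to $9(n_\ell^2-n^2)<0$ at $\delta=1$. It therefore vanishes at some $0<a<M$. Examples were computed numerically in Ref. [13].

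**Result 2.** *For Kerr black holes with $0<a<M$ and regular angular harmonics:*

1. *Common pole-skipping points exist only for $m=0$.*
2. *They are in bijection with the triples of integers $2\leq\ell<j<n$. Each triple occurs at a unique spin $a_{n\ell j}$, so level $n\geq3$ contains exactly $(n-2)(n-3)/2$ of them.*
3. *As $n\to\infty$, the fraction of level-$n$ points with spin below $M\sqrt{1-\delta^2}$ tends to $2\mathcal N(\delta)$, with $\mathcal N$ given in (5.10).*
4. *The set of spins that admit any gravitational pole-skipping is countable and dense in $(0,M)$.*

## 6 Discussion and future directions

The division of pole-skipping points into two classes survives rotation. Its origin is that the spin $+2$ operator preserves cubic polynomials and induces the spin $-2$ operator on the quotient. The same fact accounts for the levels $n=-1,0,1$, at which the horizon determinant is a proper factor of the Teukolsky–Starobinsky constant.

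Rotation does change which points are physical. Schwarzschild has physical algebraically special points and no physical common ones. A Kerr black hole with generic spin has no physical pole-skipping points at all, but every interval of spins contains infinitely many black holes that do. Result 2 also counts exactly the axisymmetric Matsubara polynomial modes outside the algebraically special block, which had previously been found numerically [13].

Three questions are not settled here. First, we have not excluded physical algebraically special points with $m\neq0$; we have only confined them to countably many spins. Second, Result 1 holds for every $\Lambda$, but the exact count uses $\Lambda=0$, and extending it requires an analogue of the positive function (5.9). Third, it would be natural to look for the factorisation (4.3) in Kerr–Newman, where a Teukolsky–Starobinsky constant has recently been derived [12].
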